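# Every Norbury vortex ring is an analytic solid torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady vortex rings whose vorticity in the core is proportional to the distance from the axis. Qin and Zhan proved that the core is a solid torus at large flux and asked whether the cross-section is simply connected at intermediate flux. We prove that, at every positive flux, the cross-section of every solution is bounded by one real-analytic Jordan curve. We deduce that Hill's spherical vortex is joined to the thin rings by a continuous one-parameter family of such tori. We also prove that the branch from Hill's vortex neither folds nor bifurcates as long as the velocity at the center is at least twice the speed of the ring.

## 1. Introduction

Normalize the speed of the ring to $W=2$ and the value of $\omega^\theta/r$ in the core to $15$. Following Ni [Ni] and Amick–Fraenkel [AF1, AF2], write the Stokes stream function as $r^2v(r,z)$ and regard $v$ as a function of $x=(x',z)\in\mathbb R^4\times\mathbb R$, with $r=|x'|$. A *solution with flux* $k\ge0$ is a nonzero $v=v(r,z)\in D^{1,2}(\mathbb R^5)$, tending to zero at infinity, such that
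$$-\Delta v=15\,\mathbf 1_\Omega,\qquad \Omega=\{F>0\},\qquad F=v-1-\frac{k}{r^2}.\tag{1}$$
The *cross-section* $D$ is the corresponding subset of the $(r,z)$ half-plane. The number $v(0)$ is the fluid velocity at the origin divided by $W$.

Put $N(x)=(8\pi^2)^{-1}|x|^{-3}$ and $v_E=15\,N*\mathbf 1_E$. The set $\Omega$ is bounded, and $v=v_\Omega\in W^{2,p}_{\rm loc}$ for all $p<\infty$. If $k>0$, then $\Omega$ is at positive distance from the axis $r=0$. Off the axis, $r^{-2}$ is harmonic.

A solution is *centered* if it is even in $z$ and $v_z<0$ for $z>0$. In that case $D=\{|z|<H(r)\}$ for a function $H\ge0$. Let $\mathcal S\subset[0,\infty)\times D^{1,2}$ be the set of centered solutions $(k,v)$. It contains Hill's vortex $(0,v_H)$, where $v_H=(5-3|x|^2)/2$ for $|x|\le1$ and $v_H=|x|^{-3}$ for $|x|\ge1$.

### Known results

Norbury [N1] constructed rings near Hill's vortex, and Fraenkel [Fr] constructed thin rings. On numerical evidence, Norbury [N2] proposed that a one-parameter family joins them. Amick and Turner [AT] found an unbounded connected set of centered solutions containing Hill's vortex. Let $\mathcal C$ be the component of $\mathcal S$ containing it. The strongest global results are those of Qin and Zhan [QZ]. We use the following facts.

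- **(A)** Every solution with $k>0$ is centered after a translation in $z$. See [AF2, Lemma 2.1] and the proof of [QZ, Corollary 2.8].
- **(B)** A sequence in $\mathcal S$ with bounded flux has a subsequence converging to a point of $\mathcal S$, in $D^{1,2}\cap C^{1,\beta}(\mathbb R^5)$ for all $\beta<1$ [QZ, Lemma 2.6].
- **(C)** The set $\mathcal C$ contains a solution of every flux $k\ge0$. There are $0<k_0<K_\infty<\infty$ such that the centered solution is unique for $k\le k_0$ and for $k\ge K_\infty$. As $k\to\infty$, $|D|\to0$ and the rescaled cross-section tends to a disk [QZ, Theorem 1.2, Corollaries 2.7 and 2.8].

The constants $k_0$ and $K_\infty$ are not explicit. Theorem 1.2 of [QZ] also shows that $D$ is simply connected, with $C^{1,\alpha}$ boundary, for large $k$. For $k_0<k<K_\infty$, that paper leaves open both simple connectedness and uniqueness.

Connectedness is known for various variationally constructed rings [BF, DV]. It is also known for planar variational dipoles at zero flux [QSW, HT]. These results do not cover arbitrary solutions of (1).

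### New results

**Theorem 1.** Let $(k,v)\in\mathcal S$ with any $k>0$. There are $0<r_-<r_+$ such that $H>0$ exactly on $(r_-,r_+)$. The boundary $\partial D$ is a real-analytic Jordan curve on which $\nabla F\ne0$. Moreover, $r^2+H(r)^2$ is strictly increasing on $(r_-,r_+)$. In particular, $D$ is simply connected and the core in $\mathbb R^3$ is a solid torus.

**Theorem 2.** Near each point with $k>0$, the set $\mathcal S$ is homeomorphic to a finite-dimensional real-analytic set. It has finitely many components, and each is path-connected. There is a continuous injective path $[0,\infty)\to\mathcal C$ which starts at Hill's vortex, consists afterwards of analytic solid tori, and has $k\to\infty$.

To state the last result, let $V=15|\nabla F|^{-1}dS$, a measure on $\partial\Omega$. Let $\mathcal H$ be the space of functions $\chi(r,z)\in D^{1,2}(\mathbb R^5)$ that are even in $z$. The second variation of $\frac12\int|\nabla v|^2-15\int F_+$ is $\int|\nabla\chi|^2-\int\chi^2dV$. Let $\kappa_1\ge\kappa_2\ge\cdots$ be the eigenvalues of the compact form $\int\chi^2dV$ relative to $\int|\nabla\chi|^2$ on $\mathcal H$. We will see that $\kappa_1>1$ always. Thus $\kappa_2<1$ means that the solution is nondegenerate and has Morse index one in $\mathcal H$.

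**Theorem 3.**

(a) If $(k,v)\in\mathcal S$, $k>0$ and $\kappa_2=1$, then $v(0)<2$. In addition, the eigenvalue $1$ is simple and $\mathcal S$ is a regular analytic curve near $(k,v)$.

(b) There are $k^*\in(0,\infty]$ and a continuous branch $(k,v_k)\in\mathcal S$, $0\le k<k^*$, starting at Hill's vortex, on which $\kappa_2<1$. The branch is open in $\mathcal S$, its free boundary depends analytically on $k>0$, and
$$\inf_{k<k^*}v_k(0)<2,\qquad\text{whereas}\qquad v_0(0)=\tfrac52 .$$

Theorem 1 settles the topological question of [QZ] for all solutions, whether or not they lie on $\mathcal C$. Theorem 2 upgrades the Amick–Turner connected set to a path. Theorem 3 is non-perturbative. As a heuristic indication of its range only, the thin-ring formulas place $v(0)=2$ at a ratio of core radius to ring radius of about $0.27$. **We do not prove uniqueness at intermediate flux.**

The main new idea is to use the rotations of $\mathbb R^5$ that move the symmetry axis. They show that a gap in the core extends to a whole sphere. We then compare the dilation identities of the parts inside and outside that sphere. Splitting a core at a gap is also used, for planar dipoles, in [QSW]. Theorem 3 combines nodal domains with integral identities, as in [Lin, FL, CWW].

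In Sections 2–4 we fix $(k,v)\in\mathcal S$ with $k>0$.

## 2. Angular monotonicity

Write $r=s\cos\vartheta$ and $z=s\sin\vartheta$, and let $Q=\{(r,z):r>0,\ z>0\}$.

**Lemma 4.** In $Q$ we have $-\partial_\vartheta F=zF_r-rF_z\ge 2kz/r^3>0$.

*Proof.* Let $w=-v_z$ and $J=\{r:H(r)>0\}$. By the implicit function theorem, $\partial\Omega\cap\{z>0\}$ is the $C^1$ graph $Y(y')=(y',H(|y'|))$, $|y'|\in J$. Let $G(x,y)=N(x-y)-N(x-\bar y)$ be the Green function of $\{z>0\}$, where the bar denotes reflection in $z=0$. Differentiating $v=v_\Omega$ gives
$$w(x)=15\int_{|y'|\in J}G(x,Y(y'))\,dy'.\tag{2}$$
In particular,
$$w\ge c\,z\quad\text{on each bounded subset of }\{z\ge0\},\text{ for some }c>0.\tag{3}$$
Since $H'=F_r/w$, the function
$$b(r)=r+H(r)H'(r)=\frac{zF_r-rF_z}{w}\Big|_{z=H(r)}$$
is therefore bounded on $J$.

Let $R=z\partial_{x_1}-x_1\partial_z$. This operator commutes with $\Delta$. For $\varphi\in C_c^\infty(\{z>0\})$, the divergence theorem gives
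$$\langle R\mathbf 1_\Omega,\varphi\rangle=\int_{|y'|\in J}\frac{y_1}{|y'|}\,b(|y'|)\,\varphi(Y(y'))\,dy'.$$
We claim that
$$Rv(x)=15\int_{|y'|\in J}G(x,Y(y'))\frac{y_1}{|y'|}\,b(|y'|)\,dy'.\tag{4}$$
The right side is continuous, because $G\le C|x'-y'|^{-3}$ and this singularity is integrable in $\mathbb R^4$. Its absolute value is at most $\|b\|_\infty w$. Hence the difference of the two sides is harmonic in $\{z>0\}$ and vanishes on $z=0$ and at infinity. This proves (4).

For $j=0,1$ set
$$K_j(r,z;\rho)=15\int_{S^3}\omega_1^{\,j}\,G\big((re_1,z),(\rho\omega,H(\rho))\big)\,d\omega .$$
At fixed positive heights, $G$ is positive and strictly decreasing in $|x'-y'|$. It is therefore increasing in $\omega_1$. Thus $0<K_1<K_0$ for $(r,z)\in Q$ different from $(\rho,H(\rho))$. Also $K_j(r,H(r);\rho)$ is symmetric in $r$ and $\rho$. With $q=zv_r-rv_z$, formulas (2) and (4) read
$$w=\int_JK_0\,\rho^3d\rho,\qquad q=\int_JK_1\,b(\rho)\,\rho^3d\rho .\tag{5}$$

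Note that $zF_r-rF_z=q+2kz/r^3$. So $wb\ge q$ on $z=H(r)$, and $b_-=\max(-b,0)$ satisfies
$$w(r,H(r))\,b_-(r)\le\int_JK_1(r,H(r);\rho)\,b_-(\rho)\,\rho^3d\rho .$$
Integrate against $r^3dr$ and use the symmetry of $K_1$ together with (5). This gives
$$\int_J\int_J(K_0-K_1)(r,H(r);\rho)\,b_-(r)\,\rho^3r^3\,d\rho\,dr\le0 .$$
Hence $b_-=0$. Now (5) gives $q\ge0$, which proves the lemma. ∎

It follows that $b>0$ on $J$. It also follows that $\Omega$ is a *band set*. By this we mean a nonempty bounded open set, whose closure avoids the origin, of the form $\{|\vartheta|<\Theta(s)\}$ with $0\le\Theta<\pi/2$.

## 3. Connectedness

We write $\langle f\rangle_E$ for the mean of $f$ over $E\subset\mathbb R^5$.

**Lemma 5.** Let $E$ be a band set. Let $u(r,z)$ be Lipschitz, even in $z$ and zero outside $E$, with $-\Delta u=15$ in $E$. Then
$$\langle u\rangle_E\le \frac{v_E(0)}{\sqrt6}.$$

*Proof.* Put $\ell(s)=s\sin\Theta(s)$ and $L=\int\ell\,ds$. The volume element is $2\pi^2s^4\cos^3\vartheta\,ds\,d\vartheta$, so
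$$v_E(0)=\frac{15}2\int s\Big(\sin\Theta-\frac13\sin^3\Theta\Big)ds\ge5L.\tag{6}$$

If $f(\Theta)=0$, then $f(\vartheta)^2\le\int_\vartheta^\Theta\cos^{-3}t\,dt\int_0^\Theta f'^2\cos^3t\,dt$. Integrate against $\cos^3\vartheta\,d\vartheta$ and use $\int_0^t\cos^3\vartheta\,d\vartheta\le\sin t$. We obtain
$$\int_0^\Theta f^2\cos^3\vartheta\,d\vartheta\le\frac{\tan^2\Theta}{2}\int_0^\Theta f'^2\cos^3\vartheta\,d\vartheta .\tag{7}$$

Let $\varphi(s)=s^2\|u(s\,\cdot)\|_{L^2(S^4)}$. It is Lipschitz, has compact support in $(0,\infty)$, and vanishes where $\ell=0$. Set
$$A=\int\varphi'^2ds,\qquad B=\int\varphi^{2/3}ds,\qquad M=\int\varphi^2ds=\int u^2dx .$$
The radial part of $\int|\nabla u|^2$ is at least
$$\int s^4\big((\varphi/s^2)'\big)^2ds=A+2\int\frac{\varphi^2}{s^2}\,ds.$$
By (7), the angular part is at least $2\int s^{-2}\cot^2\Theta\,\varphi^2ds$. Adding these bounds and using Hölder's inequality,
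$$\int|\nabla u|^2\ge A+2\int_{\ell>0}\frac{\varphi^2}{\ell^2}\,ds\ge A+\frac{2B^3}{L^2}\ge\frac{\sqrt{8AB^3}}{L}.$$

We have $AB^3\ge\frac{27}4M^2$. This is a case of Sz.-Nagy's inequality [Na], and we include the proof. By homogeneity assume $\max\varphi=1$. Then
$$\sqrt{A(B-M)}\ge\int|\varphi'|\sqrt{\varphi^{2/3}-\varphi^2}\,ds\ge2\int_0^1\sqrt{t^{2/3}-t^2}\,dt=1 .$$
Therefore $M^2\le AM^2(B-M)\le\frac4{27}AB^3$.

Consequently,
$$15\int u=\int|\nabla u|^2\ge\frac{3\sqrt6}{L}\int u^2\ge\frac{3\sqrt6}{L\,|E|}\Big(\int u\Big)^2 .$$
So $\langle u\rangle_E\le5L/\sqrt6$, and (6) finishes the proof. ∎

Let $\Lambda=x\cdot\nabla+\frac32$. Direct differentiation gives
$$\Lambda v_E(x)=\frac32\cdot\frac{15}{8\pi^2}\int_E\frac{|y|^2-|x|^2}{|x-y|^5}\,dy .\tag{8}$$
The kernel is antisymmetric and locally integrable.

**Lemma 6.** If $E_1\subset\{|x|<T\}$ and $E_2\subset\{|x|>T\}$ are band sets, then $\langle\Lambda v_{E_2}\rangle_{E_1}\ge\frac32v_{E_2}(0)$.

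*Proof.* For $t>T$ and $|x|<t$, let
$$P_t(x)=\int_{E_2\cap\{|y|=t\}}\frac{t^2-|x|^2}{|x-y|^5}\,dS(y).$$
This is a positive multiple of the Poisson integral of the indicator of an equatorial band.

We claim that $P_t$ is nonincreasing in $|\vartheta|$. By approximation, it suffices to treat the harmonic extension $P$ of smooth even boundary data $f(z)$ with $f'\le0$ for $z>0$. The function $RP$ is harmonic and vanishes on $x_1=0$ and on $z=0$. On the part of the sphere where $x_1,z>0$, it equals $-x_1f'(z)\ge0$. The maximum principle in the quarter ball gives $RP\ge0$ there, which proves the claim.

Hence, on each sphere $|x|=s<T$, the mean of $P_t$ over an equatorial band is at least its mean over the whole sphere, which is $P_t(0)$. Thus $\langle P_t\rangle_{E_1}\ge P_t(0)$. Integrate in $t$ and use (8). ∎

**Proposition 7.** The set $J=\{H>0\}$ is an interval.

*Proof.* Otherwise there is $T>0$ with $F(T,0)\le0$ and with points of $J$ on both sides of $T$. By Lemma 4, $F\le0$ on the sphere $|x|=T$. So $\Omega$ is the union of the two band sets
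$$\Omega_1=\Omega\cap\{|x|<T\},\qquad \Omega_2=\Omega\cap\{|x|>T\}.$$
Their closures may touch. Clearly $r<T$ on $\Omega_1$. Since $F$ decreases in $|z|$ and is nonpositive on the sphere, $r>T$ on $\Omega_2$.

Each function $F\mathbf 1_{\Omega_i}$ is Lipschitz with compact support. Integration by parts therefore gives $\langle\Lambda F\rangle_{\Omega_i}=-\frac72\langle F\rangle_{\Omega_i}$. On the other hand,
$$\Lambda F=\Lambda v-\frac32+\frac{k}{2r^2}.$$
Let $I=\int_{\Omega_1}\Lambda v_{\Omega_2}$. By the antisymmetry in (8), $\int_{\Omega_1}\Lambda v=I$ and $\int_{\Omega_2}\Lambda v=-I$. Hence
$$\frac72\langle F\rangle_{\Omega_1}+\frac k2\langle r^{-2}\rangle_{\Omega_1}+\frac I{|\Omega_1|}=\frac32=\frac72\langle F\rangle_{\Omega_2}+\frac k2\langle r^{-2}\rangle_{\Omega_2}-\frac I{|\Omega_2|}.$$
Lemma 6 gives $I/|\Omega_1|\ge\frac32v_{\Omega_2}(0)>0$. Lemma 5 applies to $F\mathbf 1_{\Omega_2}$. We conclude that
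$$\frac{k}{2T^2}+\frac32\,v_{\Omega_2}(0)\le\frac32\le\frac{k}{2T^2}+\frac{7}{2\sqrt6}\,v_{\Omega_2}(0).$$
This forces $3\sqrt6\le7$, that is, $54\le49$, a contradiction. ∎

## 4. Proof of Theorem 1

Write $J=(r_-,r_+)$. Since $b>0$, the function $r^2+H^2$ is strictly increasing on $J$.

In $\{0<r<r_-\}$ and in $\{r>r_+\}$, the function $F$ is harmonic, nonpositive and nonconstant, hence negative. It vanishes at $(r_\pm,0)$, so Hopf's lemma gives $F_r(r_\pm,0)\ne0$. At every other zero of $F$ we have $z\neq0$, and so $F_z\ne0$. Thus $\{F=0\}$ is a compact $C^{1,\alpha}$ curve. It consists of the two graphs $z=\pm H(r)$ over $J$ and the two points $(r_\pm,0)$. It is therefore a Jordan curve bounding $D$.

It remains to prove analyticity. In this paragraph all operators act in the $(r,z)$ plane, and $\nabla^\perp=(-\partial_z,\partial_r)$. Near a point of $\partial D$, write $\nabla F=|\nabla F|(\cos\tau,\sin\tau)$ with $\tau\in W^{1,p}$. Then
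$$|\nabla F|^2\nabla\tau=(F_{rr}+F_{zz})\nabla^\perp F-\tfrac12\nabla^\perp|\nabla F|^2=-\frac{3F_r}{r}\nabla^\perp F-\nabla^\perp\big(15F_++\tfrac12|\nabla F|^2\big).$$
Consequently
$$\operatorname{div}(|\nabla F|^2\nabla\tau)=-3\operatorname{div}(r^{-1}F_r\nabla^\perp F).$$
The coefficient $|\nabla F|^2$ is positive and $C^\alpha$, and the vector field on the right is $C^\alpha$. Schauder theory [GT, §8.11] gives $\tau\in C^{1,\alpha}$, so $\partial D$ is $C^{2,\alpha}$. Since $F=0$ on $\partial D$, the function $F$ is $C^{2,\alpha}$ up to $\partial D$ from each side.

We now apply the theorem of Kinderlehrer, Nirenberg and Spruck [KNS, Theorem 3.1′], as was done for rotating patches in [HMW]. It concerns a $C^1$ function that is $C^2$ up to a $C^2$ hypersurface from each side and solves an analytic elliptic equation on each side. If the function vanishes on the hypersurface with nonzero normal derivative, then the hypersurface is analytic. All these hypotheses hold for $F$. ∎

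## 5. Proof of Theorem 2

Fix $(k_1,v)\in\mathcal S$ with $k_1>0$, and let $n$ be the outer normal of $\partial D$. Fix $\alpha\in(0,1)$ and let $X$ be the space of $z$-even functions in $C^{1,\alpha}(\partial D)$. For small $h\in X$, let $D_h$ be the domain bounded by $\{x+h(x)n(x)\}$, and let $\Omega_h\subset\mathbb R^5$ be its rotation. Define
$$\mathcal F(k,h)(x)=\Big(v_{\Omega_h}-1-\frac k{r^2}\Big)\big(x+h(x)n(x)\big),\qquad x\in\partial D .$$

**Lemma 8.** The map $\mathcal F$ is real-analytic from a neighborhood of $(k_1,0)$ in $\mathbb R\times X$ into $X$. The operator $D_h\mathcal F(k_1,0)$ is Fredholm of index zero. Its kernel consists of the functions $h=\chi/|\nabla F|$ with $\chi\in\mathcal H$ and $-\Delta\chi=\chi V$. The map $(k,h)\mapsto(k,v_{\Omega_h})$ takes a neighborhood of $(k_1,0)$ in $\{\mathcal F=0\}$ homeomorphically onto a neighborhood of $(k_1,v)$ in $\mathcal S$.

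*Proof.* *Analyticity.* Let $\eta$ be a cutoff with small support and $\eta(0)=1$. Put $\Phi_h(x+tn)=x+(t+\eta(t)h(x))n$ near $\partial\Omega$, and let $\Phi_h$ be the identity elsewhere. Set
$$j_h=\det D\Phi_h,\qquad A_h=j_h(D\Phi_h)^{-1}(D\Phi_h)^{-T}.$$
Then $j_h-1$ and $A_h-\mathrm{Id}$ depend analytically on $h$ in $C^\alpha$. They vanish at $h=0$ and are supported in a fixed compact subset of a large ball $B\supset\overline\Omega$. The function $\tilde v=v_{\Omega_h}\circ\Phi_h$ satisfies
$$\tilde v=N*\operatorname{div}\big((A_h-\mathrm{Id})\nabla\tilde v\big)+15\,N*(j_h\mathbf 1_\Omega).$$
The operator $N*\operatorname{div}$ maps $C^\alpha$ fields with this support boundedly into $C^{1,\alpha}(\overline B)$. Convolution with $N$ maps $L^\infty(B)$ boundedly into the same space. A Neumann series shows that $\tilde v\in C^{1,\alpha}(\overline B)$ is analytic in $h$. Restricting to $\partial D$ shows that $\mathcal F$ is analytic.

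*The derivative.* We have
$$D_h\mathcal F(k_1,0)h=-|\nabla F|\,h+15\,N*(h\,dS).\tag{9}$$
By Theorem 1, the first term is invertible. The single-layer operator on the smooth surface $\partial\Omega$ gains one derivative, so it is compact on $X$. The same smoothing shows that solutions of $-\Delta\chi=\chi V$ have smooth traces. Setting $\chi=15\,N*(h\,dS)$ identifies the kernel.

*The zero set.* Suppose $\mathcal F(k,h)=0$. By the maximum principle, $v_{\Omega_h}-1-k/r^2$ is positive in $\Omega_h$ and negative outside its closure. So $v_{\Omega_h}$ is a solution. It is even, hence centered by (A), and it depends continuously on $h$.

Conversely, by (B), convergence in $\mathcal S$ implies convergence in $C^{1,\beta}(\mathbb R^5)$ for all $\beta<1$. Since $\nabla F\ne0$ on $\{F=0\}=\partial D$, the free boundary of a nearby solution is a normal graph over $\partial D$. Its height is bounded in $C^{1,\beta}$ and small in $C^0$, hence small in $X$. ∎

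Lyapunov–Schmidt reduction identifies $\{\mathcal F=0\}$ locally with the zero set of an analytic map from an open subset of $\mathbb R^{d+1}$ to $\mathbb R^d$. Here $d$ is the dimension of the kernel of (9). Real-analytic sets are locally path-connected, because they can be triangulated [Ł].

By (B) and (C), $\mathcal S$ is a continuous graph over $[0,k_0]$ and over $[K_\infty,\infty)$. Hence $\mathcal S$ is locally path-connected everywhere, and its components are open and path-connected. Each component meets the compact set $\mathcal S\cap\{k\le K_\infty\}$, so there are finitely many.

A path-connected metric space is arcwise connected. Choose an arc in $\mathcal C$ from Hill's vortex to the unique solution of flux $K_\infty$. By uniqueness at $k=0$ and $k=K_\infty$, its interior lies in $\{0<k<K_\infty\}$. Append the graph over $[K_\infty,\infty)$ and apply Theorem 1. ∎

## 6. Proof of Theorem 3

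Let $(k,v)\in\mathcal S$ with $k>0$. Since $15\nabla\mathbf 1_\Omega=(\nabla F)V$, we have $-\Delta v_z=v_zV$. So $|v_z|\in\mathcal H$ has Rayleigh quotient $1$. It is not an eigenfunction, because by (3) it is not smooth across $z=0$ outside $\overline\Omega$. Hence $\kappa_1>1$.

### 6.1. Proof of (a)

Assume $\kappa_2=1$, and let $0\ne\chi\in\mathcal H$ solve $-\Delta\chi=\chi V$. Both $\chi$ and $\nabla v$ are continuous, and are smooth up to $\partial\Omega$ from each side.

No such $\chi$ vanishes on an open set. Indeed, $\Omega$ and its exterior are connected, so $\chi$ would vanish on one of them by analyticity. It would then vanish on $\partial\Omega$, and hence everywhere.

Let $d\sigma$ be arc length on $\partial D$. Put
$$d\nu=\frac{15\chi r^3}{|\nabla F|}\,d\sigma,\qquad p=\int d\nu,\qquad\gamma=\int r^{-2}d\nu,$$
and let $g(z)=v(0,z)$ and $c(z)=\chi(0,z)$. Up to positive factors, $p$ and $\gamma$ are the variations of impulse and circulation. At infinity,
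$$\chi=\tfrac p4|x|^{-3}+O(|x|^{-4}).\tag{10}$$

**Step 1: three identities.** Suppose that $-\Delta f=\tilde fV+S$ for $r>0$. Green's formula on $\{r>\varepsilon\}$ gives
$$\int(\tilde f-f)\,d\nu+\iint\chi S\,r^3dr\,dz=\lim_{\varepsilon\to0}\int_{\mathbb R}\varepsilon^3(\chi f_r-f\chi_r)(\varepsilon,z)\,dz .$$
We use the three choices below, for which the terms at infinity vanish. The last column uses $v=1+k/r^2$ on $\partial D$.

| $f$ | $\tilde f$ | $S$ | $\tilde f-f$ on $\partial D$ |
|---|---|---|---|
| $r^{-2}$ | $0$ | $0$ | $-r^{-2}$ |
| $x\cdot\nabla v-2v$ | $x\cdot\nabla F$ | $0$ | $2+4kr^{-2}$ |
| $v_r/r+2v/r^2$ | $F_r/r$ | $-2v_{zz}/r^2$ | $-2r^{-2}$ |

The third row follows from $\Delta(v_r/r+2v/r^2)=(\Delta v)_r/r+2v_{zz}/r^2$. The three limits on the axis are $-2\int_{\mathbb R}c$, $0$ and $-4\int_{\mathbb R}cg$. Using evenness, and integrating by parts in $z$ in the third identity, we obtain
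$$\gamma=4\int_0^\infty c\,dz,\qquad p+2k\gamma=0,\tag{11}$$
$$2\int_0^\infty c\,(1-g)\,dz=\iint_Q r\chi_zv_z\,dr\,dz .\tag{12}$$

**Step 2: $\chi(r,0)$ changes sign at most once.** First, $\chi$ has at most two nodal domains in $Q$, by Courant's argument. If it had three, take a nonzero linear combination of its restrictions to two of them, extended evenly, that is orthogonal to the first eigenfunction. Its Rayleigh quotient is $1=\kappa_2$, so it is an eigenfunction. But it vanishes on the third domain, which is impossible.

Suppose that, after a change of sign, $\chi(r,0)$ has signs $+,-,+$ at $r_1<r_2<r_3$. Then $\{\chi>0\}\cap Q$ and $\{\chi<0\}\cap Q$ are both connected. Join $(r_1,0)$ to $(r_3,0)$ by a simple arc in the positive set. Together with the segment between these points, the arc encloses all of $\{\chi<0\}\cap Q$.

So $\chi\ge0$ near the axis and near infinity. The strong maximum principle gives $c>0$, and (10) gives $p\ge0$. This contradicts (11).

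**Step 3: a nonnegative conjugate function.** Since $\chi$ and $v_z$ solve the same linear equation, the planar field $r^3(v_z\nabla\chi-\chi\nabla v_z)$ is divergence-free in distributions. So there is a Lipschitz function $\Pi$ on the half-plane, zero on the axis, with
$$\Pi_r=r^3(v_z\chi_z-\chi v_{zz}),\qquad\Pi_z=-r^3(v_z\chi_r-\chi v_{rz}).\tag{13}$$
Integrating from the axis along circles gives $|\Pi|\le Cr^4(1+|x|)^{-8}$.

On $z=0$ we have $\Pi_r=-r^3\chi v_{zz}$, and $v_{zz}(r,0)<0$ for $r\ne r_\pm$ by (3). The trace $\chi(\cdot,0)$ is not identically zero, since otherwise the even function $\chi$ would have zero Cauchy data outside $\overline\Omega$. As $\Pi(r,0)$ vanishes at $r=0$ and at infinity, the trace takes both signs.

By Step 2, we may choose the sign of $\chi$ so that, for some $r_0\in(0,\infty)$, we have $\chi(r,0)\ge0$ for $r<r_0$ and $\chi(r,0)\le0$ for $r>r_0$. Then $\Pi(r,0)$ is nonnegative and not identically zero. Also $p\le0$ by (10), so (11) gives
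$$\gamma\ge0.\tag{14}$$

In $Q$, (13) says that $\nabla\Pi=-r^3v_z^2\,\nabla^\perp(\chi/v_z)$. Hence
$$\operatorname{div}\Big(\frac{\nabla\Pi}{r^3v_z^2}\Big)=0\quad\text{in }Q.$$
For $\varepsilon>0$, the function $\min(\Pi+\varepsilon,0)$ has compact support in $Q$. Testing the equation with it shows that it vanishes. Thus $\Pi\ge0$ in $Q$.

**Step 4: two consequences.** By (13), $\int_0^\infty\Pi_r\,dz=2r^3\int_0^\infty\chi_zv_z\,dz$. Insert this in (12) and integrate by parts in $r$:
$$\int_0^\infty c\,(1-g)\,dz=\frac12\iint_Q\frac{\Pi}{r^3}\,dr\,dz>0 .\tag{15}$$

Next, for $z>0$ we have $g'c'-cg''=4\lim_{r\to0}r^{-4}\Pi\ge0$. So $\zeta=c/|g'|$ is nonincreasing on $(0,\infty)$. Choose $z_1>0$ with $g(z_1)=g(0)/2$. Since $\int_0^\infty(g-g(0)/2)|g'|\,dz=0$,
$$\int_0^\infty c\Big(g-\frac{g(0)}2\Big)dz=\int_0^\infty\big(\zeta-\zeta(z_1)\big)\big(g-g(z_1)\big)|g'|\,dz\ge0 .\tag{16}$$

Adding (15) and (16) gives $(1-g(0)/2)\,\gamma>0$. By (14), it follows that $\gamma>0$ and $v(0)=g(0)<2$.

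We have shown that $\gamma\ne0$ for every nonzero eigenfunction, so the eigenspace is one-dimensional. The operator (9) is symmetric with respect to $dS$. Hence $\gamma\ne0$ also means that $\partial_k\mathcal F=-r^{-2}$ is not in its range. The full derivative of $\mathcal F$ is therefore onto, with one-dimensional kernel. So $\{\mathcal F=0\}$ is locally a regular analytic curve. ∎

### 6.2. Proof of (b)

**Lemma 9.** The eigenvalue $\kappa_2$ is continuous on $\mathcal S$, and it equals $5/7$ at Hill's vortex.

*Proof.* At Hill's vortex, $V=5\,dS$ on $S^4$. The even zonal harmonics of degrees $m=0,2,4,\dots$ give the eigenvalues $5/(2m+3)$.

Let $(k_n,v_n)\to(k,v)$ in $\mathcal S$. It suffices to show that $\int\chi_n^2dV_n\to\int\chi^2dV$ whenever $\chi_n\rightharpoonup\chi$ in $\mathcal H$, since this implies that the forms converge in norm. If $k>0$, this follows from the $C^1$ convergence of the boundaries, the uniform convergence of the weights, and compactness of the trace.

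If $k=0$, the same argument applies in $\{r\ge\delta\}$ for each $\delta>0$. So it suffices to prove that, for $\delta\le1/8$ and all large $n$,
$$\int_{r<\delta}\chi^2dV_n\le C\delta\int|\nabla\chi|^2\qquad(\chi\in\mathcal H).\tag{17}$$
We use the convergence $v_n\to v_H$ in $C^1(\mathbb R^5)$. In particular, the cores lie in $\{|x|<2\}$.

On the part of $\partial D_n$ where $|z|\ge\frac12$, we have $d\sigma/|\nabla F_n|=dr/|\partial_zv_n|\le C\,dr$. There we also have $\chi^2\le C\int_{-2}^2(\chi^2+|\chi\chi_z|)\,dz$. Hardy's inequality $\iint r\chi^2\le\iint r^3\chi_r^2$ now gives (17) for this part.

For $|z|\le\frac12$ and $r<\delta$, we have $v_n\ge\frac32$ and $|\nabla v_n|\le4$. Hence $\partial_r(r^2F_n)\ge r/2$. So there is at most one boundary point for each $z$, and at that point $d\sigma/|\nabla F_n|=dz/\partial_rF_n\le2r\,dz$. Since
$$\chi(r,z)^2\le\frac1{2r^2}\int_0^\infty\rho^3\chi_r(\rho,z)^2d\rho,$$
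this part contributes at most $C\delta^2\int|\nabla\chi|^2$. ∎

By Lemma 9, the set $\mathcal U=\{\kappa_2<1\}$ is open in $\mathcal S$ and contains Hill's vortex. Near each point of $\mathcal U$, the set $\mathcal S$ is a continuous graph over $k$. At Hill's vortex this follows from (B) and (C). For $k>0$ it follows from Lemma 8 and the analytic implicit function theorem, because $\kappa_1>1>\kappa_2$.

Let $[0,k^*)$ be the maximal interval carrying a continuous branch $(k,v_k)$ in $\mathcal U$ that starts at Hill's vortex. This branch is open in $\mathcal S$ and analytic for $k>0$.

If $k^*=\infty$, then by (C),
$$v_k(0)=\frac{15}4\iint_D\frac{r^3}{|x|^3}\,dr\,dz\le\frac{15}4|D|\longrightarrow0 .$$

If $k^*<\infty$, then (B) provides a limit point $(k^*,v^*)$ of the branch, at which $\kappa_2\le1$. Strict inequality would allow the branch to be extended, so $\kappa_2=1$. Part (a) then gives $v^*(0)<2$.

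In both cases $\inf_{k<k^*}v_k(0)<2$. ∎
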